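\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{taller}[lemma]{$\!\!$}
\newenvironment{blanko}[1]%
{\begin{taller}{\normalfont\bfseries #1}\normalfont}{\end{taller}}

\newcommand{\C}{\mathbf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ctl}{\mathrel{\triangleright}}
\newcommand{\eps}{\varepsilon}

\title[Decomposition spaces and crystals]{Decomposition spaces and crystals:
uniqueness of the Littlewood--Richardson rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the tensor product multiplicities of a symmetrisable Kac--Moody
algebra are the structure constants of exactly one decomposition set
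($2$-Segal set), up to unique isomorphism, namely the one formed by
Kashiwara's crystals. In other words, there is only one Littlewood--Richardson
rule whose associativity bijections satisfy the pentagon equation, and
crystals can be recovered from the multiplicities and the decomposition-space
axiom. The proof is uniform in the type, and assumes no duality, braiding or
crystal operators on the given rule. It follows that every symmetry of the
multiplicities has exactly one bijective proof compatible with associativity.

For Schur functions, and for all simple Lie algebras other than $F_4$ and
$E_8$, we extend the result to coefficients in $\infty$-groupoids, under a
connectedness hypothesis. In particular, every locally discrete decomposition
space realising the Schur basis has a unique label-preserving CULF functor to
the crystal one, and its bottom face map is jeu de taquin.
\end{abstract}

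\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The decomposition spaces of G\'alvez-Carrillo, Kock and Tonks~\cite{GKT1},
which are the $2$-Segal spaces of Dyckerhoff and Kapranov~\cite{DK}, lift
algebras and coalgebras to the objective level. Structure constants become sets
or groupoids, and associativity becomes a coherent system of bijections. Most
work on the subject is concerned with finding such lifts. Here we ask how much
of the lift is determined by the numbers, in the case of the
Littlewood--Richardson coefficients and their analogues in all Lie types.
The answer has three parts:
(1)~the lift to sets is unique, up to unique isomorphism;
(2)~its face maps determine Kashiwara's crystal operators;
(3)~for Schur functions and most simple Lie algebras, allowing the objects to
have automorphisms produces no new ways of decomposing them.

\begin{blanko}{Running example: Schur functions.}\label{ex:intro}
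(See also \ref{ex:tableaux} and \ref{ex:final}.) The comultiplication of
symmetric functions is
$\Delta(s_\nu)=\sum c^\nu_{\lambda\mu}\,s_\lambda\otimes s_\mu$.
There are two ways to cut the shape $(2,1)$ into three boxes. They can be told
apart by whether the first two boxes form a row or a column, and also by
whether the last two do. A bijective proof of coassociativity has to match the
two descriptions, and can do so in two ways.

Suppose it matches row with row. Then in every decomposition of any shape into
three boxes, the first pair and the last pair have the same shape. Applying
this twice, the same holds for four boxes. But
$c^{(3,1)}_{(2),(1,1)}=1$. So a coherent proof must match row with column,
which is the smallest instance of jeu de taquin. We shall see that all the
remaining bijections are forced as well, however large the multiplicities.
\end{blanko}

\subsection*{Background and motivation}

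A guiding principle of \cite{GKT1} is that identities in an incidence
coalgebra are cardinalities of bijections. In general one cannot expect to
recover the bijections from the identities. For example, finite modules over
$\mathbb Z_p$ and over $\mathbb F_p[[t]]$ have the same Hall numbers but
inequivalent Waldhausen constructions.

Tensor product multiplicities have many combinatorial models, among them
tableaux, hives and paths. Experience has been that these agree, even in the
bijections they provide, but this is established one comparison at a time. Our
main result gives a reason.

\medskip\noindent
{\bf Theorem~\ref{thm:main}.} {\em Let $\g$ be a symmetrisable Kac--Moody
algebra and let $\C$ be the decomposition set of its crystals. If $X$ is a
decomposition set whose edges are the dominant weights and whose structure
constants are the tensor product multiplicities of $\g$, then there is exactly
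one simplicial map $\C\to X$ which is the identity on edges, and it is an
isomorphism.}

\medskip

Concretely, $X$ consists of sets $H^\nu_{\lambda\mu}$ of cardinality
$c^\nu_{\lambda\mu}$ and bijections
\begin{equation}\label{eq:assoc}
\coprod_\xi H^\xi_{\kappa\mu}\times H^\nu_{\xi\lambda}
\;\cong\;
\coprod_\eta H^\eta_{\mu\lambda}\times H^\nu_{\kappa\eta}
\end{equation}
satisfying the pentagon equation. Nothing else is assumed about them.

\subsection*{The idea of the proof}

We induct on the \emph{deficit} $\lambda+\mu-\nu$. When it is a simple root,
the argument is a variant of \ref{ex:intro}. For a larger deficit $\beta$, call
a simplex \emph{mixed} if some diagonal cuts it into two pieces of smaller
deficit. Such a simplex is known by induction, but it may have several such
diagonals, and the main step is to show that they all identify it in the same
way. Now every triangle of $\C$ with a sufficiently large short edge is a face
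of a mixed simplex. A count shows that the same is true in $X$, and the other
triangles are reached by making their edges larger.

\subsection*{Related work: reconstruction theorems}

The closest precedent is the theorem of Kazhdan and Wenzl~\cite{KW}, which
classifies the rigid semisimple monoidal categories with the fusion rules of
$\mathfrak{sl}_n$. Tuba and Wenzl~\cite{TW} treat orthogonal and symplectic
fusion rules in the presence of a braiding. Theorem~\ref{thm:main} is the
counterpart with sets in place of vector spaces, in all types. The idea of
recovering Chevalley generators from tensor products with large highest weights
goes back to Kazhdan and Lusztig~\cite{KL}.

Joseph~\cite[6.4.21]{Joseph} and Stembridge~\cite{Stembridge} characterise
highest-weight crystals among abstract crystals, so that the operators $e_i$
and $f_i$ are part of the data. Assaf~\cite{Assaf} characterises standard
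tableaux by local axioms on a graph with descent data. We know of no earlier
characterisation by multiplicities and coherence alone.

\subsection*{Related work on Littlewood--Richardson bijections}

Knutson, Tao and Woodward~\cite{KTW} derive the hive rule from an associativity
bijection and the Pieri rule. Henriques and Kamnitzer~\cite{HK2} show that
hives, with this bijection, form a monoidal category equivalent to that of
$\mathfrak{gl}_n$-crystals. That crystals form a monoidal category is due to
Kashiwara~\cite{Kashiwara}, and we claim no novelty for the existence of $\C$.
Pak and Vallejo~\cite{PV} conjectured that several bijections proving
$c^\nu_{\lambda\mu}=c^\nu_{\mu\lambda}$ coincide; see Danilov and
Koshevoy~\cite{DanK}. Corollary~\ref{cor:sym} shows that only one such bijection
can be compatible with associativity.

\subsection*{Outline of the paper, section by section}

Sections~\ref{sec:prelim} and~\ref{sec:crystals} recall decomposition sets and
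crystals. Section~\ref{sec:deficit} states the main theorem and introduces
deficits. The induction starts in Section~\ref{sec:simple}. Its step occupies
Sections~\ref{sec:mixed}--\ref{sec:proof}, which treat in turn mixed simplices,
triangles, and the remaining $3$-simplices.

In Section~\ref{sec:spaces} we pass from sets to $\infty$-groupoids. This
extension is not unconditional. It needs enough multiplicity-free tensor
products, and it assumes that the spaces representing those multiplicities are
connected. We do not determine what happens without these hypotheses.
Section~\ref{sec:ex} collects consequences and examples.

\section{Preliminaries on decomposition sets}\label{sec:prelim}

\begin{blanko}{Words and windows.}
Let $x$ be an $n$-simplex of a simplicial set, $n\geq1$. We write $x_S$ for the
face with vertex set $S\subset[n]$, and $x_{jk}$ for the edges. Simplices and
faces will have positive dimension, and $2$-simplices are called
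\emph{triangles}. The \emph{word} of $x$ is the sequence
$(x_{01},\dots,x_{n-1,n})$, whose entries are its \emph{letters}. Its
\emph{long edge} is $x_{0n}$.

A \emph{window} is an interval $J=[j,k]\subset[n]$ with $j<k$. The
\emph{restriction} $x|J$ is the face with vertex set $J$, and the
\emph{contraction} $x/J$ is obtained by deleting the interior vertices of $J$.
They share the edge $x_{jk}$, the \emph{edge at $J$}. Two windows are
\emph{compatible} if they are nested or have at most one vertex in common.
\end{blanko}

\begin{blanko}{Decomposition sets.}\label{decset}
A simplicial set $X$ is a \emph{decomposition set} if, for all $n$ and all
windows $J\subset[n]$, the map $x\mapsto(x|J,x/J)$ is a bijection from $X_n$ to
the set of pairs of simplices agreeing on the edge at $J$. This is the discrete
case of \cite[3.1]{GKT1}, by \cite[3.2]{GKT1} and \cite{FGKPW}.

Picture an $n$-simplex as a polygon and a window as a diagonal or a side. A
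family of pairwise compatible windows subdivides the polygon. By iterating the
axiom, to give a simplex is to give simplices on the pieces which agree along
common edges.

The \emph{structure constants} of $X$ are the numbers of triangles with a given
word and a given long edge. The two triangulations of a quadrilateral give the
bijections \eqref{eq:assoc}, and the five triangulations of a pentagon give the
pentagon equation.
\end{blanko}

Let $Y$ and $X$ be decomposition sets with the same edges, and let $Y'$ be a set
of simplices of $Y$ closed under taking faces. Let $\varphi$ be an
edge-preserving map from the triangles of $Y'$ to those of $X$. Call a
$3$-simplex of $Y'$ \emph{liftable} if the images of its four triangles are the
faces of a $3$-simplex of $X$.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item If four of the five $3$-dimensional faces of a $4$-simplex of $Y'$ are
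liftable, so is the fifth.
\item If all $3$-simplices of $Y'$ are liftable, then $\varphi$ extends uniquely
to a map $Y'\to X$ commuting with faces.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in Y'$ and a triangulation $T$ of its polygon, apply $\varphi$ to the
triangles of $T$ and glue, to get a simplex $\varphi_T(y)$ of $X$. It is
unchanged by flipping a diagonal of $T$ inside a liftable quadrilateral.
In (1), four of the five flips already connect all five triangulations, so
$\varphi_T(y)$ is independent of $T$, and its fifth face is the required lift.
In (2), $\varphi_T(y)$ is independent of $T$ because any two triangulations are
connected by flips. It commutes with faces because each face is a union of
triangles, or an edge, of some triangulation.
\end{proof}

\section{The decomposition set of crystals}\label{sec:crystals}

\begin{blanko}{Weights.}
Let $\g$ be a symmetrisable Kac--Moody algebra, with linearly independent simple
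roots $\alpha_i$ and simple coroots $h_i$, $i\in I$. Put
$\lambda(i)=\langle\lambda,h_i\rangle$. Fix a lattice of integral weights
containing the roots and fundamental weights $\omega_i$, with
$\omega_i(j)=\delta_{ij}$. Let $P^+$ be its set of dominant weights, and let
$c^\nu_{\lambda\mu}$ be the multiplicity of the simple module $V(\nu)$ in
$V(\lambda)\otimes V(\mu)$. For
$\beta=\sum\beta_i\alpha_i$ in $Q^+=\sum\mathbb N\alpha_i$, the \emph{height} of
$\beta$ is $\sum\beta_i$. We write $\gamma\leq\beta$ if $\beta-\gamma\in Q^+$.

We also allow the polynomial representations of $\mathfrak{gl}_\infty$. Then
$I=\{1,2,\dots\}$, the set $P^+$ consists of all partitions,
$\lambda(i)=\lambda_i-\lambda_{i+1}$, the weight $\omega_i$ is a column of
length $i$, and the $c^\nu_{\lambda\mu}$ are the Littlewood--Richardson
coefficients.
\end{blanko}

\begin{blanko}{Crystals.}\label{crystals}
We use the following standard facts \cite{Kashiwara,HongKang}. The crystal
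$B(\lambda)$ of $V(\lambda)$ is connected. It has a unique \emph{highest}
element $u_\lambda$, that is, one killed by all $e_i$. Each $b\in B(\lambda)$
has weight $\lambda-\beta$ for some $\beta\in Q^+$, and
$\eps_i(b):=\max\{n\mid e_i^nb\neq0\}$ is at most $\beta_i$.

The tensor product of crystals is associative, and each operator acts on
$b\otimes c$ by acting on one of the factors. If $b$ is highest, of weight $\mu$,
then
\[
e_i(b\otimes c)=
\begin{cases}b\otimes e_ic&\text{if }\eps_i(c)>\mu(i),\\
0&\text{otherwise,}\end{cases}
\qquad
f_i(b\otimes c)=
\begin{cases}b\otimes f_ic&\text{if }\eps_i(c)\geq\mu(i),\\
f_ib\otimes c&\text{otherwise.}\end{cases}
\]
If $b$ is not highest, neither is $b\otimes c$. Every connected component of
$B(\lambda)\otimes B(\mu)$ is isomorphic, in a unique way, to some $B(\nu)$, and
$B(\nu)$ occurs $c^\nu_{\lambda\mu}$ times.

In particular $c^\nu_{\lambda\mu}$ is finite, vanishes unless
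$\lambda+\mu-\nu\in Q^+$, and equals $1$ for $\nu=\lambda+\mu$. For
$\nu=\lambda+\mu-\alpha_i$ it is $1$ if $\lambda(i),\mu(i)>0$, and $0$ otherwise.
\end{blanko}

\begin{blanko}{Definition.}
An $n$-simplex of $\C$ is a word $(\lambda_1,\dots,\lambda_n)$ in $P^+$ together
with a connected component of $B(\lambda_1)\otimes\dots\otimes B(\lambda_n)$. We
name it by its highest element $b_1\otimes\dots\otimes b_n$. Its restriction to
$[j,k]$ is the component containing $b_{j+1}\otimes\dots\otimes b_k$. This is
isomorphic to some $B(\nu)$, and $\nu$ is the edge at $[j,k]$. The contraction
replaces these factors by their image in $B(\nu)$. Degeneracies insert a factor
$u_0$.

To decompose a tensor product one may first decompose the factors in a window.
Hence $\C$ is a decomposition set, with $\C_1=P^+$ and structure constants
$c^\nu_{\lambda\mu}$.
\end{blanko}

\begin{blanko}{Mirror symmetry.}\label{mirror}
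There are natural isomorphisms $B\otimes B'\to B'\otimes B$ such that the two
resulting maps $B\otimes B'\otimes B''\to B''\otimes B'\otimes B$, one for each
bracketing, agree. This \emph{commutor} is due to Henriques and
Kamnitzer~\cite{HK1} in finite type. In general it was defined by Kamnitzer and
Tingley~\cite{KT}, and the stated property was proved by Savage~\cite{Savage}.
The definition in \cite{KT} is compatible with the inclusions
$\mathfrak{gl}_n\subset\mathfrak{gl}_{n+1}$, so it covers partitions too.

By Lemma~\ref{lem:lift}, the commutor is an isomorphism $\C\cong\C\op$ fixing the
edges, where $\C\op$ is obtained by reversing the order of the vertices. So each
statement below has a mirror image, obtained by applying it to $X\op$.
\end{blanko}

\begin{blanko}{Running example: tableaux.}\label{ex:tableaux}
For partitions, a simplex $y$ of $\C$ whose letters are single boxes is
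determined by the chain $y_{01}\subset y_{02}\subset\dots\subset y_{0n}$, which
is a standard tableau. The top face map removes the largest entry. The bottom
face map removes the smallest entry and rectifies by jeu de taquin.
\end{blanko}

\section{Realisations and deficits}\label{sec:deficit}

\begin{blanko}{Definition.}
A \emph{realisation} is a decomposition set $X$ with $X_1=P^+$ and structure
constants $c^\nu_{\lambda\mu}$.

If $\lambda$ is a degenerate edge of $X$, then the triangle with word
$(\lambda,0)$ and long edge $\lambda$ is a degeneracy of its second letter, by
the unit condition in \cite[3.5]{GKT1}. So $\lambda=0$, and $X_0$ is a point.
\end{blanko}

\begin{theorem}\label{thm:main}
For every realisation $X$ there is exactly one simplicial map $\C\to X$ which is
the identity on edges, and it is an isomorphism.
\end{theorem}

We fix $X$ until the end of Section~\ref{sec:proof}.

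\begin{blanko}{Deficits.}
The \emph{deficit} $D(x)$ of a simplex is the sum of its letters minus its long
edge. For a window $J=[j,k]$ put $D_J(x)=D_{jk}(x)=D(x|J)$. The window is
\emph{full} if $D_J(x)=D(x)$. Clearly
\[
D(x)=D(x|J)+D(x/J).
\]
Hence deficits add up over the pieces of any subdivision. They lie in $Q^+$, and
the deficit of a face of $x$ is at most $D(x)$. Each word carries exactly one
simplex of deficit $0$. We write $X(w)_\beta$ for the set of simplices with word
$w$ and deficit $\beta$.
\end{blanko}

\begin{lemma}\label{lem:pad}
If $D(x_S)=D(x)$, then $x$ is determined by its word and $x_S$. A window with
endpoints in $S$ has the same deficit in $x$ and in $x_S$.
\end{lemma}

\begin{proof}
The sides of $x_S$ subdivide the polygon of $x$. All pieces other than $x_S$
have deficit $0$, and so are determined by their words.
\end{proof}

\begin{blanko}{Paddings.}
In this situation we call $x$ a \emph{padding} of $x_S$. Paddings are made by
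gluing on simplices of deficit $0$, and we use two kinds. A \emph{refinement}
replaces a letter $\mu$ by several letters with sum $\mu$. An \emph{extension}
adds letters at the ends of the word. In $\C$, the left extension of $y$ by a
letter $\kappa$ is $u_\kappa\otimes y$, and refining the first letter replaces
$u_{\mu'+\mu''}$ by $u_{\mu'}\otimes u_{\mu''}$.
\end{blanko}

\begin{lemma}\label{lem:C}
\begin{enumerate}
\item Every $3$-simplex of $\C$ satisfies $D_{02}+D_{13}\leq D$.
\item Let $c\in B(\lambda)$ have weight $\lambda-\gamma$ with $\gamma\leq\beta$.
Let $\eta\in P^+$ satisfy $\eta(i)=\eps_i(c)-1$, and $\eta(j)\geq\beta_j$ for
$j\neq i$. Then the component of $u_\eta\otimes c$ has highest element
$u_\eta\otimes e_ic$, and so has deficit $\gamma-\alpha_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the simplex be $u_\kappa\otimes b\otimes c$, with word
$(\kappa,\mu,\lambda)$. Then $D-D_{02}=\lambda-\wt c$. The highest element in the
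component of $b\otimes c$ is $u_\mu\otimes c'$, where $c'$ is obtained from $c$
by raising operators. So $D_{13}=\lambda-\wt c'\leq\lambda-\wt c$.

(2) We have $e_i(u_\eta\otimes c)=u_\eta\otimes e_ic$, and
$\eps_j(e_ic)\leq\eta(j)$ for all $j$.
\end{proof}

\begin{blanko}{The induction.}
We shall prove the following for all $m\geq1$.
\begin{itemize}
\item[$(\mathrm A_m)$] There is a bijection $\varphi$ from the simplices of $\C$
with deficit of height at most $m$ to those of $X$, which is the identity on
edges and commutes with faces.
\end{itemize}
By Lemma~\ref{lem:lift} and \ref{decset}, it is enough to give an
edge-preserving bijection on the triangles in this range for which all
$3$-simplices in this range are liftable.
\end{blanko}

\section{Simple roots}\label{sec:simple}

\begin{lemma}\label{lem:simple}
No $3$-simplex of $X$ has $D=D_{02}=D_{13}=\alpha_i$.
\end{lemma}

\begin{proof}
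All deficits in this proof are multiples of $\alpha_i$, and we write them as
integers. Call a letter $\lambda$ \emph{elementary} if $\lambda(i)=1$. We first
consider words of elementary letters, and put $t_k=D_{k-1,k+1}$. For each $k$
there is exactly one simplex with the given word and $D=t_k=1$. Call a word of
length three \emph{twisted} if the simplices for $k=1$ and $k=2$ coincide.

Take a word $(a,b,c,d)$. Gluing two triangles of deficit $1$ onto one of deficit
$0$ gives a simplex $x$ with $t_1=t_3=1$ and $D=2$. Its windows $[0,3]$ and
$[1,4]$ have deficit $1$, since with deficit $2$ their edges would not be
dominant. Therefore $t_2(x)=1$ if and only if $(a,b,c)$ is twisted, and also if
and only if $(b,c,d)$ is twisted. But these words cannot both be twisted, for
then the simplex with word $(a,b,c,d)$ and $D=t_2=1$ would have $t_1=t_3=1$,
contradicting $t_1+t_3\leq D$. So no word is twisted.

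It follows that a simplex with $D=1$ has $t_k=1$ for at most one $k$. A word of
$n$ elementary letters carries $n-1$ simplices of deficit $1$, as one sees by
triangulating. So each of them has $t_k=1$ for exactly one $k$. Applying this to
restrictions, we find that every window of deficit $1$ contains the window
$[k-1,k+1]$.

Now suppose a simplex with word $(\kappa,\mu,\lambda)$ has $D=D_{02}=D_{13}=1$.
Then $\kappa(i),\mu(i),\lambda(i)>0$, so it has a refinement with elementary
letters. The window $[k-1,k+1]$ of this refinement lies both in the window
refining $(\kappa,\mu)$ and in the window refining $(\mu,\lambda)$. It therefore
lies in the window refining $\mu$, which has deficit $0$. This is a
contradiction.
\end{proof}

\begin{cor}\label{cor:start}
$(\mathrm A_1)$ holds.
\end{cor}

\begin{proof}
Triangles of deficit $0$ or $\alpha_i$ are determined by their edges, which
defines $\varphi$. Fix a word of length three. The number of simplices of
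deficit $\alpha_i$ is the same in $\C$ and in $X$, and so are the numbers of
those with $D_{02}=\alpha_i$ and of those with $D_{13}=\alpha_i$. By
Lemmas~\ref{lem:C} and~\ref{lem:simple}, none has both properties. So the same
pairs $(D_{02},D_{13})$ occur in $\C$ and in $X$, and all these $3$-simplices
are liftable. Those of deficit $0$ are clearly liftable too.
\end{proof}

\section{Mixed simplices}\label{sec:mixed}

From now on we assume $(\mathrm A_m)$, and fix $\beta$ of height $m+1\geq2$. A
weight $\kappa$ is \emph{large} if $\kappa(j)\geq\beta_j$ for all $j$. We put
\[
\theta_i=\sum_{j\neq i}\beta_j\omega_j .
\]

\begin{blanko}{Definition.}\label{def:mixed}
A window $J$ in a simplex of deficit $\beta$ is \emph{intermediate} if
$D_J\neq0,\beta$. The simplex is \emph{mixed} if it has an intermediate window.
If $J$ is intermediate in $y\in\C$, let $\Phi_J(y)$ be the simplex of $X$ with
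restriction $\varphi(y|J)$ and contraction $\varphi(y/J)$.

If $y$ is a padding of $y_S$, and $S$ contains the endpoints of $J$, then
\begin{equation}\label{eq:face}
\Phi_J(y)_S=\Phi_J(y_S),
\end{equation}
since both sides have the same restriction and the same contraction.
\end{blanko}

\begin{blanko}{Control.}
Let $J$ be intermediate in $y$ and let $K$ be any window. We say that $J$
\emph{controls} $K$, and write $J\ctl K$, if $\Phi_J(y)$ and $y$ have the same
edge at $K$, and if moreover $\Phi_K(y)=\Phi_J(y)$ in case $K$ is intermediate.
\end{blanko}

\begin{lemma}\label{lem:control}
Let $J$ be intermediate in $y$.
\begin{enumerate}
\item If $K$ is compatible with $J$, then $J\ctl K$.
\item If $K$ is intermediate and $J\ctl K\ctl L$, then $J\ctl L$.
\item If $y$ is a padding of $y_S$, and $S$ contains the endpoints of $J$ and
$K$, then $J\ctl K$ holds in $y$ if and only if it holds in $y_S$.
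\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the edge at $K$ is an edge of $y|J$ or of $y/J$, so it is preserved. If
$K$ is intermediate, then $\Phi_J(y)$ and $\Phi_K(y)$ are both obtained by
applying $\varphi$ to the pieces of the subdivision by $J$ and $K$. Part (2) is
immediate. Part (3) follows from \eqref{eq:face} and Lemma~\ref{lem:pad}.
\end{proof}

The next lemma is the main step. Its proof uses $X$ only through these three
rules.

\begin{lemma}\label{lem:key}
If $[0,2]$ is intermediate in $y\in\C(\kappa,\mu,\lambda)_\beta$, then
$[0,2]\ctl[1,3]$.
\end{lemma}

\begin{proof}
Write $y=u_\kappa\otimes b\otimes c$ and $\gamma=D_{02}(y)=\mu-\wt b$. We keep
$b$ and $c$ fixed, and let $\kappa$ range over the weights for which
$u_\kappa\otimes b\otimes c$ is highest. Call $\kappa$ \emph{good} if the lemma
holds for it.

Given $\kappa=\kappa'+\kappa''$, consider the refinement
$z=u_{\kappa'}\otimes u_{\kappa''}\otimes b\otimes c$. By rule (3), $\kappa$ is
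good if and only if $[0,3]\ctl[2,4]$ in $z$. Suppose $D_{13}(z)\neq0$. Then
$[0,3]$ and $[1,3]$ are intermediate and control each other. There are two
possibilities.
\begin{enumerate}
\item[(a)] The element $u_{\kappa''}\otimes b\otimes c$ is highest. Then $z$ is
an extension of it, so $\kappa$ is good if and only if $\kappa''$ is.
\item[(b)] It is not highest. Then $[1,4]$ is intermediate, and
$[0,3]\ctl[1,3]\ctl[1,4]\ctl[2,4]$ shows that $\kappa$ is good.
\end{enumerate}
By (a) we may add any dominant weight to $\kappa$, so we assume $\kappa$ large.

If $\gamma$ is not a simple root, choose $i$ with $\eps_i(b)>0$ and put
$\kappa''=(\eps_i(b)-1)\omega_i+\theta_i$. By Lemma~\ref{lem:C},
$D_{13}(z)=\gamma-\alpha_i\neq0$, and $u_{\kappa''}\otimes b$ is not highest. So
(b) applies.

If $\gamma=\alpha_i$, then $b=f_iu_\mu$ and $\mu(i)>0$. Taking
$\kappa''=\omega_i+\theta_i$ gives $D_{13}(z)=\alpha_i$. Either (b) applies, or
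(a) reduces us to the case $\kappa=\omega_i+\theta_i$. In that case put
$\eta=\theta_i+\mu-\omega_i\in P^+$, and consider
\[
z_1=u_{\omega_i}\otimes u_{\theta_i}\otimes f_iu_\mu\otimes c,
\qquad
z_2=u_{\omega_i}\otimes f_iu_{\omega_i}\otimes u_\eta\otimes c .
\]
The first is a refinement of $y$. We have
$u_{\theta_i}\otimes f_iu_\mu=f_i(u_{\theta_i}\otimes u_\mu)$ and
$f_iu_{\omega_i}\otimes u_\eta=f_i(u_{\omega_i}\otimes u_\eta)$. Hence $z_1$ and
$z_2$ are both refinements of
$u_{\omega_i}\otimes f_iu_{\theta_i+\mu}\otimes c$, which is their face with
vertices $0,1,3,4$.

Since $y$ is highest, $\eps_i(c)\leq1+\mu(i)-2=\eta(i)$. For $j\neq i$ we have
$\eps_j(c)\leq\beta_j\leq\eta(j)$. So $u_\eta\otimes c$ is highest. Thus in $z_2$
the windows $[0,2]$ and $[2,4]$ have deficits $\alpha_i$ and $\beta-\alpha_i$.
The window $[1,4]$ contains $[2,4]$, and is not full because $f_iu_{\omega_i}$
is not highest. All three are therefore intermediate, and in $z_2$ we have
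\[
[0,3]\ctl[0,2]\ctl[2,4]\ctl[1,4].
\]
By rule (3), used twice, $[0,3]\ctl[1,4]$ holds in $z_1$, where $[1,4]$ is again
intermediate. As $[1,4]\ctl[2,4]$, the weight $\kappa$ is good.
\end{proof}

\begin{prop}\label{prop:mixed}
The simplex $\Phi(y)=\Phi_J(y)$ does not depend on $J$. The map $\Phi$ is a
bijection from the mixed simplices of $\C$ to those of $X$. It preserves all
edges and commutes with paddings.
\end{prop}

\begin{proof}
We show that an intermediate window $J$ controls every window $K$. By rule (1)
and mirror symmetry we may assume $J=[p,r]$ and $K=[q,s]$ with $p<q<r<s$. The
windows $[p,q]$, $[q,r]$, $[r,s]$ and $[p,s]$ are compatible with both $J$ and
$K$. If one of them is intermediate, rules (1) and (2) apply. Otherwise the
first three have deficit $0$ and the last has deficit $\beta$. Then $y$ is a
padding of its face with vertices $p,q,r,s$, and we use rule (3) and
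Lemma~\ref{lem:key}.

So $\Phi$ is well defined and preserves edges. For each $J$ it restricts to a
bijection between the simplices in which $J$ is intermediate, by
$(\mathrm A_m)$. Since it preserves the set of intermediate windows, it is a
bijection. The last assertion follows from \eqref{eq:face} and
Lemma~\ref{lem:pad}.
\end{proof}

\section{Triangles}\label{sec:triangles}

In this section we define $\varphi$ on triangles of deficit $\beta$.

\begin{blanko}{Matching and enlarging.}
Triangles $y\in\C(\mu,\lambda)_\beta$ and $x\in X(\mu,\lambda)_\beta$ are
\emph{left-matched} if, for some splitting $\mu=\mu'+\mu''$, the refinement of
$y$ is mixed and $\Phi$ takes it to the refinement of $x$. They are
\emph{right-matched} if the same holds for a splitting of $\lambda$.

Consider the left extension of $x$ with word $(\kappa,\mu,\lambda)$. If its
window $[0,2]$ has deficit $0$, contracting that window gives a triangle
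\[
\kappa+x\in X(\kappa+\mu,\lambda)_\beta .
\]
One recovers $x$ from $\kappa+x$ by refining and restricting. Symmetrically we
define $x+\rho$. In $\C$ these operations are always defined, by
Lemma~\ref{lem:C}. In $X$ this has still to be proved.
\end{blanko}

\begin{lemma}\label{lem:match}
\begin{enumerate}
\item Suppose $y$ and $x$ are left-matched, and $y'$ and $x'$ are right-matched,
all with the same word. Then $y=y'$ if and only if $x=x'$.
\item If $y$ and $x$ are right-matched, then $\kappa+x$ is defined for every
$\kappa$, and is right-matched with $\kappa+y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Refine all four triangles along both splittings. The refinements of $y$ and
$y'$ are mixed, and $\Phi$ takes them to those of $x$ and $x'$. Now use that
$\Phi$ is injective.

(2) Extend the mixed refinement of $y$ on the left, to the word
$(\kappa,\mu,\lambda',\lambda'')$. In this simplex $[0,2]$ has deficit $0$ and
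$[0,3]$ is intermediate. Its image under $\Phi$ is the corresponding padding of
$x$, and has the same edges. So $\kappa+x$ is defined, and contracting $[0,2]$
gives the required matching.
\end{proof}

\begin{lemma}\label{lem:large}
If $\lambda$ is large, right-matching is a bijection
$\varphi:\C(\mu,\lambda)_\beta\to X(\mu,\lambda)_\beta$, and
$\varphi(\kappa+y)=\kappa+\varphi(y)$ for all $\kappa$. The mirror statement
holds if $\mu$ is large. If both are large, the two bijections agree.
\end{lemma}

\begin{proof}
Let $\mu$ be large and $y=u_\mu\otimes c$. Choose $i$ with $\eps_i(c)>0$ and put
$\mu''=(\eps_i(c)-1)\omega_i+\theta_i$. By Lemma~\ref{lem:C} the corresponding
refinement has $D_{13}=\beta-\alpha_i$, so it is mixed. Hence every $y$ is
left-matched with some $x$. Symmetrically, if $\lambda$ is large, every $y$ is
right-matched with some $x$.

If both are large, Lemma~\ref{lem:match}(1) shows that the two relations
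coincide and are the graph of an injection. If only $\lambda$ is large, apply
Lemma~\ref{lem:match}(2) with $\kappa$ large. Since adding $\kappa$ is injective,
right-matching is again the graph of an injection. It is a bijection because
the two sets have the same finite cardinality. The formula is
Lemma~\ref{lem:match}(2).
\end{proof}

\begin{lemma}\label{lem:full}
If a $3$-simplex of $X$ has deficit $\beta$, and one of the windows $[0,2]$,
$[1,3]$ is full, then the other has deficit $0$.
\end{lemma}

\begin{proof}
The other window cannot be intermediate, by Proposition~\ref{prop:mixed} and
Lemma~\ref{lem:C}. So we must exclude that both are full. This is impossible if
the last letter is large, since the simplex is then a left extension of a
triangle to which Lemma~\ref{lem:large} applies.

In general, suppose both are full, and extend on the right by a large letter, to
the word $(\kappa,\mu,\lambda,\rho)$. Applying the previous case to the
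restriction to $[1,4]$ gives $D_{24}=0$. Contracting $[2,4]$ then gives a
simplex with word $(\kappa,\mu,\lambda+\rho)$ and deficit $\beta$ in which both
windows are full. This contradicts the previous case.
\end{proof}

Thus $\kappa+x$ and $x+\rho$ are always defined. Moreover
$(\kappa+x)+\rho=\kappa+(x+\rho)$, both being the face with vertices $0,2,4$ of
the extension of $x$ to the word $(\kappa,\mu,\lambda,\rho)$.

\begin{lemma}\label{lem:both}
In $\C$ or in $X$, a triangle with word $(\kappa+\mu,\lambda+\rho)$ and deficit
$\beta$ has the form $\kappa+x+\rho$ if and only if it has both the form
$\kappa+x_1$ and the form $x_2+\rho$.
\end{lemma}

\begin{proof}
Refine it to the word $(\kappa,\mu,\lambda,\rho)$. The three conditions say that
$[1,3]$, $[1,4]$ and $[0,3]$, respectively, are full. The first implies the
other two. Conversely, if the last two hold, contracting $[1,3]$ gives a
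$3$-simplex of deficit $\beta-D_{13}$ in which both diagonals are full. By
Lemma~\ref{lem:C}, $(\mathrm A_m)$ and Lemma~\ref{lem:full}, this forces
$\beta-D_{13}=0$.
\end{proof}

\begin{prop}\label{prop:triangles}
There are bijections $\varphi:\C(\mu,\lambda)_\beta\to X(\mu,\lambda)_\beta$, for
all $\mu$ and $\lambda$, such that
\begin{equation}\label{eq:enlarge}
\varphi(\kappa+y)=\kappa+\varphi(y),\qquad \varphi(y+\rho)=\varphi(y)+\rho
\end{equation}
for all $\kappa$ and $\rho$. If $y$ and $x$ are matched on either side, then
$x=\varphi(y)$.
\end{prop}

\begin{proof}
Choose $\kappa$ and $\rho$ large. By Lemmas~\ref{lem:large} and~\ref{lem:both},
the equation
\[
\varphi(\kappa+y+\rho)=\kappa+x+\rho
\]
defines a bijection $y\mapsto x$. By Lemma~\ref{lem:large} this equation is
equivalent to $\varphi(y+\rho)=x+\rho$, and also to
$\varphi(\kappa+y)=\kappa+x$. So the bijection depends on neither $\kappa$ nor
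$\rho$, and agrees with the previous one if $\mu$ or $\lambda$ is large. We
denote it by $\varphi$ again.

For arbitrary $\kappa$ and large $\rho$ we have
\[
\varphi(\kappa+y)+\rho=\varphi(\kappa+y+\rho)=\kappa+\varphi(y+\rho)
=\kappa+\varphi(y)+\rho .
\]
This gives the first equation in \eqref{eq:enlarge}, and the second is its
mirror image.

Finally let $y$ and $x$ be right-matched, and let $\kappa$ be large. Then
$\kappa+y$ is right-matched with $\kappa+x$ and left-matched with
$\varphi(\kappa+y)=\kappa+\varphi(y)$. By Lemma~\ref{lem:match}(1),
$x=\varphi(y)$. The other side is symmetric.
\end{proof}

\section{Proof of uniqueness}\label{sec:proof}

\begin{prop}\label{prop:liftable}
Every $y\in\C(\kappa,\mu,\lambda)_\beta$ is liftable.
\end{prop}

\begin{proof}
Suppose first that $y$ is mixed. We claim that $\Phi(y)$ is a lift. Let $J$ be
$[0,2]$ or $[1,3]$. By Lemma~\ref{lem:C} it is not full. If it is intermediate,
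the two triangles adjacent to it are correct because $\Phi(y)=\Phi_J(y)$. If it
has deficit $0$, then $y/J$ is matched with $\Phi(y)/J$, and we use
Proposition~\ref{prop:triangles}.

If one of the two windows is full, then $y$ is an extension of a triangle. The
corresponding extension of its image is a lift, by \eqref{eq:enlarge}.

There remains the case $D_{02}=D_{13}=0$. Here $y=u_\kappa\otimes u_\mu\otimes c$,
and $u_\mu\otimes c$ lies in the component of $u_\mu\otimes u_\lambda$. Consider
any $4$-simplex of the form
\[
z=u_{\kappa'}\otimes u_{\kappa''}\otimes u_\mu\otimes c
\qquad\text{with}\qquad D_{14}(z)\neq0 .
\]
Its face $d_4z$ has deficit $0$. Its faces $d_2z$ and $d_3z$ have deficit
$\beta$, and each has a diagonal of deficit $D_{14}(z)$, so they fall under the
cases already treated. By Lemma~\ref{lem:lift}, $d_0z$ is liftable if and only
if $d_1z$ is.

Taking $\kappa''=\kappa$ and $\kappa'$ large, we see that we may assume $\kappa$
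large. Since $u_\mu\otimes c$ is not highest, $\eps_i(c)>\mu(i)$ for some $i$.
Now take
\[
\kappa''=\bigl(\eps_i(c)-1-\mu(i)\bigr)\omega_i+\theta_i,
\qquad \kappa'=\kappa-\kappa'' .
\]
Then $d_1z=y$, and $D_{14}(z)=\beta-\alpha_i$ by Lemma~\ref{lem:C}. So $d_0z$ is
liftable by $(\mathrm A_m)$, and hence so is $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A face of a simplex of deficit $\beta$ has either deficit $\beta$ or a deficit
of smaller height. So the different $\beta$ of height $m+1$ can be treated
independently, and Propositions~\ref{prop:triangles} and~\ref{prop:liftable}
extend $\varphi$ to a bijection as in $(\mathrm A_{m+1})$. Starting from
Corollary~\ref{cor:start}, we obtain a bijection $\varphi:\C\to X$ which fixes
the edges and commutes with faces. A degenerate simplex is a padding by the
letter $0$, so $\varphi$ commutes with degeneracies by Lemma~\ref{lem:pad}.

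Let $\psi:\C\to X$ be another simplicial map fixing the edges. It agrees with
$\varphi$ in height at most $1$, where triangles are determined by their edges.
Suppose it does so in height at most $m$, and let $\beta$ have height $m+1$.
Then the two maps agree on mixed simplices of deficit $\beta$. Hence they agree
on triangles of deficit $\beta$ with a large letter, which are faces of these.
Both maps commute with $y\mapsto\kappa+y$, which is injective, so they agree on
all triangles of deficit $\beta$. By induction $\psi=\varphi$.
\end{proof}

\begin{blanko}{Remark.}
The proof uses less than the equality of all structure constants. It needs the
deficits to lie in $Q^+$, and the constants to be correct for the deficits $0$
and $\alpha_i$. Beyond this they enter only through the count in
Lemma~\ref{lem:large}, where an upper bound suffices. For large $\mu$, the set
$\C(\mu,\lambda)_\beta$ has $\dim V(\lambda)_{\lambda-\beta}$ elements. So for
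the other deficits it is enough to assume
\[
|X(\mu,\lambda)_\beta|\leq
\min\bigl(\dim V(\lambda)_{\lambda-\beta},\,\dim V(\mu)_{\mu-\beta}\bigr),
\]
and the exact multiplicities are then part of the conclusion.
\end{blanko}

\section{Coefficients in $\infty$-groupoids}\label{sec:spaces}

\begin{blanko}{Realisations by spaces.}
Now let $X$ be a decomposition space with a bijection $\pi_0X_1\cong P^+$. For a
word $w$ of length $n$, take the fibre of the long-edge map $X_n\to X_1$ over a
point of class $\nu$, and let $F(w;\nu)$ be the part of it with word $w$. We say
that $X$ \emph{realises the multiplicities} if each $F(\lambda,\mu;\nu)$ is
homotopy finite, with homotopy cardinality $c^\nu_{\lambda\mu}$. These
cardinalities are the section coefficients of $X$ \cite{GKT2}. If all these
spaces are discrete, $X$ is \emph{locally discrete}.
\end{blanko}

\begin{blanko}{Pieri sets.}
Call $\Sigma\subset P^+$ a \emph{Pieri set} if it contains $0$, if
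$c^\nu_{\lambda\mu}\leq1$ whenever $\mu\in\Sigma$, and if every simple module
occurs in a tensor product of modules $V(\mu)$ with $\mu\in\Sigma$.

For partitions, the empty shape and the single box form a Pieri set. For a
finite-dimensional simple Lie algebra other than $F_4$ and $E_8$, take $0$ and
the minuscule weights, or for $G_2$ take $0$ and the highest weight of the
$7$-dimensional module. These modules have one-dimensional weight spaces, and
their sum is a faithful self-dual representation of the simply connected group.
\end{blanko}

\begin{theorem}\label{thm:spaces}
Let $X$ be a decomposition space realising the multiplicities, and let $\Sigma$
be a Pieri set. Suppose that $F(\lambda,\mu;\nu)$ is connected or empty whenever
$\mu\in\Sigma$. Then there is a unique simplicial map $X\to\C$ inducing the
given labelling of the edges, and it induces an isomorphism $\pi_0X\cong\C$.
If $X$ is locally discrete, the connectedness hypothesis is automatic and the
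map is CULF.
\end{theorem}

\begin{proof}
We claim that every component of every $F(w;\nu)$ has cardinality $1$ and is
preserved by $\pi_1(X_1,\nu)$.

First let the letters of $w$ lie in $\Sigma$. Fix the classes of all the edges
$x_{0k}$. By the decomposition-space axiom, the corresponding part of
$F(w;\nu)$ is empty, or is an iterated fibration of connected spaces of
cardinality $1$. So the components have cardinality $1$ and are distinguished by
the classes of their edges. This proves the claim for such words.

For a general word $w=(\lambda_1,\dots,\lambda_n)$, choose words $w_k$ in
$\Sigma$ and components $A_k$ of $F(w_k;\lambda_k)$. As the $A_k$ are invariant
under monodromy, it makes sense to take the union $F'$ of those components of
$F(w_1\cdots w_n;\nu)$ whose restrictions lie in them. Contraction is an
equivariant map $F'\to F(w;\nu)$ with fibre $\prod A_k$, which is connected of
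cardinality $1$. It therefore gives an equivariant bijection on components
preserving cardinalities, and the claim follows.

By the claim, $\pi_0X$ has exactly $c^\nu_{\lambda\mu}$ triangles with word
$(\lambda,\mu)$ and long edge $\nu$. Also, each component of $X_n$ has connected
fibre over its long edge. Its pullback to any component of the space of
contractions with the matching edge is therefore connected. This says that
$\pi_0X$ is a decomposition set, and hence a realisation. Since $\C$ is discrete,
maps $X\to\C$ are the same as maps $\pi_0X\to\C$, and we apply
Theorem~\ref{thm:main}.

If $X$ is locally discrete, a fibre of cardinality $1$ is a point. The map
$X_2\to X_1\times_{\C_1}\C_2$ is then an equivalence on fibres over $X_1$. So
$X\to\C$ is CULF by \cite[Lemma~4.3]{GKT1}.
\end{proof}

\section{Consequences and examples}\label{sec:ex}

\begin{blanko}{Monoidal categories.}
Disjoint unions of crystals $B(\lambda)$, with the maps sending components
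isomorphically onto components, form a category equivalent to that of
$P^+$-graded sets. A monoidal structure on this category which preserves sums in
each variable, and whose unit is a single element, amounts to a decomposition
set with one vertex \cite[Chapter~3]{DK}. Its $n$-simplices are the elements of
$n$-fold tensor products of one-element objects. Theorem~\ref{thm:main}
therefore has the following form.
\end{blanko}

\begin{cor}
Let $\boxtimes$ be such a monoidal structure on $P^+$-graded sets, with the
fusion rules of $\g$. Then the identity functor has exactly one monoidal
structure relating $\boxtimes$ to the tensor product of crystals.\qed
\end{cor}

\begin{cor}\label{cor:sym}
Let $X$ be a realisation. Every permutation of $P^+$ preserving the
multiplicities lifts to exactly one automorphism of $X$. There is exactly one
isomorphism $X\cong X\op$ fixing the edges. It is an involution, and commutes
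with these automorphisms.
\end{cor}

\begin{proof}
Relabelling the edges of $X$, or reversing the order of the vertices, gives
another realisation. The relations follow from the uniqueness in
Theorem~\ref{thm:main}.
\end{proof}

In particular the crystal commutor is characterised by the single property
recalled in \ref{mirror}.

\begin{blanko}{Recovering the crystal operators.}
Let $X$ be any realisation, and let $\mu$ be large for $\beta$. Every element
$u_\mu\otimes c$ with $\wt c=\lambda-\beta$ is highest. So
Theorem~\ref{thm:main} identifies $X(\mu,\lambda)_\beta$ canonically with the
set of elements of $B(\lambda)$ of weight $\lambda-\beta$. Given
$x\in X(\mu,\lambda)_\beta$ and $0\leq n\leq\beta_i$, refine $x$ to the word
\[
(\mu-n\omega_i-\theta_i,\;\;n\omega_i+\theta_i,\;\;\lambda).
\]
Then $\eps_i(x)$ is the least $n$ for which the window $[1,3]$ is full. If it is
positive, Lemma~\ref{lem:C} shows that $e_ix$ is obtained by taking
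$n=\eps_i(x)-1$, applying the bottom face map, and enlarging the first letter
back to $\mu$. The crystal graph of $V(\lambda)$ is thus read off from the face
maps of $X$.
\end{blanko}

\begin{blanko}{Running example: Schur functions.}\label{ex:final}
Let $X$ be a locally discrete decomposition space whose incidence coalgebra is
that of symmetric functions, with the components of $X_1$ corresponding to the
Schur functions. By Theorem~\ref{thm:spaces} and \ref{ex:tableaux}, the
decompositions of an edge of shape $\nu$ into boxes are canonically the standard
tableaux of shape $\nu$, and the bottom face map acts on them by jeu de taquin.
Since $X\to\C$ is CULF, the two have the same intervals. By
Corollary~\ref{cor:sym}, the identities
$c^\nu_{\lambda\mu}=c^\nu_{\mu\lambda}=c^{\nu'}_{\lambda'\mu'}$ have unique
bijective proofs compatible with coassociativity, and these are commuting
involutions.

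The incidence algebra is the completed ring of symmetric functions, and the zeta
function is $\sum_\lambda s_\lambda$. By the identities of Schur and Littlewood
\cite[I.5, Examples 4 and 9]{Macdonald}, the M\"obius function is
\[
\prod_i(1-x_i)\prod_{i<j}(1-x_ix_j)
=\sum_{\lambda=\lambda'}(-1)^{(|\lambda|+r(\lambda))/2}\,s_\lambda ,
\]
where $r(\lambda)$ is the length of the diagonal of $\lambda$. These signs are
therefore the M\"obius numbers of a family of intervals which is determined by
the Littlewood--Richardson coefficients alone.
\end{blanko}

\begin{thebibliography}{99}

\bibitem{Assaf} S.~Assaf,
\emph{Dual equivalence graphs I: a new paradigm for Schur positivity},
Forum Math. Sigma 3 (2015), e12.

\bibitem{DanK} V.~I.~Danilov and G.~A.~Koshevoy,
\emph{Arrays and the combinatorics of Young tableaux},
Russian Math. Surveys 60 (2005), 269--334.

\bibitem{DK} T.~Dyckerhoff and M.~Kapranov,
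\emph{Higher Segal spaces},
Lecture Notes in Math. 2244, Springer, 2019.

\bibitem{FGKPW} M.~Feller, R.~Garner, J.~Kock, M.~U.~Proulx and M.~Weber,
\emph{Every 2-Segal space is unital},
Commun. Contemp. Math. 23 (2021), 2050055.

\bibitem{GKT1} I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks,
\emph{Decomposition spaces, incidence algebras and M\"obius inversion I: basic
theory}, Adv. Math. 331 (2018), 952--1015.

\bibitem{GKT2} I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks,
\emph{Decomposition spaces, incidence algebras and M\"obius inversion II:
completeness, length filtration, and finiteness},
Adv. Math. 333 (2018), 1242--1292.

\bibitem{HK1} A.~Henriques and J.~Kamnitzer,
\emph{Crystals and coboundary categories},
Duke Math. J. 132 (2006), 191--216.

\bibitem{HK2} A.~Henriques and J.~Kamnitzer,
\emph{The octahedron recurrence and $\mathfrak{gl}_n$ crystals},
Adv. Math. 206 (2006), 211--249.

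\bibitem{HongKang} J.~Hong and S.-J.~Kang,
\emph{Introduction to quantum groups and crystal bases},
Grad. Stud. Math. 42, Amer. Math. Soc., 2002.

\bibitem{Joseph} A.~Joseph,
\emph{Quantum groups and their primitive ideals}, Springer, 1995.

\bibitem{KT} J.~Kamnitzer and P.~Tingley,
\emph{A definition of the crystal commutor using Kashiwara's involution},
J. Algebraic Combin. 29 (2009), 261--268.

\bibitem{Kashiwara} M.~Kashiwara,
\emph{On crystal bases of the $q$-analogue of universal enveloping algebras},
Duke Math. J. 63 (1991), 465--516.

\bibitem{KL} D.~Kazhdan and G.~Lusztig,
\emph{Tensor structures arising from affine Lie algebras IV},
J. Amer. Math. Soc. 7 (1994), 383--453.

\bibitem{KW} D.~Kazhdan and H.~Wenzl,
\emph{Reconstructing monoidal categories},
Adv. Soviet Math. 16, Part 2 (1993), 111--136.

\bibitem{KTW} A.~Knutson, T.~Tao and C.~Woodward,
\emph{A positive proof of the Littlewood--Richardson rule using the octahedron
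recurrence}, Electron. J. Combin. 11 (2004), R61.

\bibitem{Macdonald} I.~G.~Macdonald,
\emph{Symmetric functions and Hall polynomials}, second edition,
Oxford University Press, 1995.

\bibitem{PV} I.~Pak and E.~Vallejo,
\emph{Reductions of Young tableau bijections},
SIAM J. Discrete Math. 24 (2010), 113--145.

\bibitem{Savage} A.~Savage,
\emph{Crystals, quiver varieties, and coboundary categories for Kac--Moody
algebras}, Adv. Math. 221 (2009), 22--53.

\bibitem{Stembridge} J.~R.~Stembridge,
\emph{A local characterization of simply-laced crystals},
Trans. Amer. Math. Soc. 355 (2003), 4807--4823.

\bibitem{TW} I.~Tuba and H.~Wenzl,
\emph{On braided tensor categories of type $BCD$},
J. Reine Angew. Math. 581 (2005), 31--69.

\end{thebibliography}

\end{document}
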